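\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\ALG}{\mathtt{ALG}}
\newcommand{\A}{\mathtt{A}}
\newcommand{\D}{\mathtt{D}}
\newcommand{\R}{\mathtt{R}}
\newcommand{\PP}{\mathrm{P}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\cost}{cost}

\title{A short proof that randomization can replace sublinear advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mikkelsen [ICALP'16] proved that, for $\Sigma$-repeatable online problems, a lower bound on the competitive ratio witnessed by finitely supported input distributions also holds against randomized algorithms with $o(n)$ bits of advice. Under an additional compactness assumption, he deduced an equivalence between randomization and sublinear advice.

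We give a short elementary proof of both theorems. We guess the advice, assign a potential to every history of earlier rounds, and take a history of least potential. The minimality of this history is exactly the performance guarantee of a randomized algorithm without advice. The proof needs no direct product theorem, information theory, concentration inequality, or minimax theorem. A standard limit argument then shows that the compactness assumption can be dropped.
\end{abstract}

\section{Introduction}

An online algorithm has to answer each request before it sees the next one. Two resources can soften this handicap: random bits, and advice bits supplied by an oracle that has seen the whole input~\cite{BKKKM,EFKR}. The second resource easily simulates the first. B\"ockenhauer et al.~\cite{BKKK} showed that if there are at most $2^{n^{O(1)}}$ inputs of length $n$, then $O(\log n)$ bits of advice replace randomization at an arbitrarily small loss in the competitive ratio.

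The converse is false in general. For metrical task systems, a result of Blum and Burch~\cite{BB} lets randomization replace $O(1)$ bits of advice. Mikkelsen~\cite{Mik} went from $O(1)$ bits to $o(n)$ bits, and from task systems to a much wider class of problems. One consequence is that sublinear advice cannot beat the ratio $H_k$ for paging with a cache of size $k$. This paper gives a simpler proof of his two main results, Theorems~1 and~2 of~\cite{Mik}.

\subsection{Results and techniques}

We state the results for minimization problems. Appendix~\ref{app:max} treats maximization.

\paragraph{Repeatable problems.}
Roughly, a problem is \emph{$\Sigma$-repeatable} if any $r$ inputs can be glued into one input which behaves like $r$ separate rounds. Three parameters $k_1,k_2,k_3$ bound the error per round in the length, the online cost and the optimal cost (Definition~\ref{def:rep}). The main theorem of~\cite{Mik} is the following.

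\begin{restatable}{theorem}{thmone}\label{thm:one}
Consider a $\Sigma$-repeatable minimization problem and a constant $c$. Assume that for all $\varepsilon>0$ and all $\alpha$, some finitely supported input distribution $p$ satisfies
\[
\E_{\sigma\sim p}[\D(\sigma)]\ge(c-\varepsilon)\E_{\sigma\sim p}[\OPT(\sigma)]+\alpha
\]
for all deterministic algorithms $\D$ without advice. Then no randomized algorithm with advice complexity $o(n)$ has a competitive ratio below $c$.
\end{restatable}

Mikkelsen calls a problem \emph{compact} if every lower bound for randomized algorithms without advice is witnessed by such distributions. His second theorem is the equivalence of statements 1 and 2 below for compact problems. We do not assume compactness, and we add statement~3.

\begin{restatable}{theorem}{thmtwo}\label{thm:two}
Consider a minimization problem which is $\Sigma$-repeatable with parameters $(k_1,k_2,k_3)$ and has at most $2^{n^{O(1)}}$ inputs of length $n$. For each constant $c\ge0$, these statements are equivalent:
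\begin{enumerate}
\item Every ratio above $c$ is achieved by a randomized algorithm without advice.
\item Every ratio above $c$ is achieved by a deterministic algorithm with advice complexity $o(n)$.
\item Some randomized algorithm $\R$ without advice has $\E[\R(\sigma)]\le c\,\OPT(\sigma)+k_2+ck_3$ on all inputs $\sigma$.
\end{enumerate}
\end{restatable}

\paragraph{The earlier proofs.}
In~\cite{Mik}, Theorem~\ref{thm:one} comes from a direct product theorem which extends a technique of Emek et al.~\cite{EFKR}. The rounds are drawn independently from $p$. The chain rule divides the information in the advice among the rounds, each share is written as an expected Kullback--Leibler divergence, and Pinsker's inequality turns divergence into cost. Mikkelsen also offers a second route, through a supermartingale, the Azuma--Hoeffding inequality and a union bound over the advice strings. We know of no simpler earlier proof than these two.

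To apply the equivalence to task systems, he must also prove that they are compact. Following Amb\"uhl~\cite{Amb} and M\"omke~\cite{Mom}, he does this with the minimax theorem, an induction on the number of states, and a Reset Lemma which cuts the input into phases and epochs~\cite[Section~5.2]{Mik}.

\paragraph{A history of least potential.}
We convert the algorithm with advice directly into one without. Run it with random advice on a history of rounds. Give it weight $1$ at the start, and after each round multiply the weight by a factor slightly above or below $1$, according to how far it stayed within or exceeded its budget. The potential of the history is the expected weight.

Long histories have potential above $1$, because the weight of the correct advice grows exponentially while the probability of guessing it decays only subexponentially. So there is a history whose potential no further round can decrease. At that history the weights define a randomized algorithm which stays within budget, in expectation, whatever the next round is. This is Lemma~\ref{lem:main}, and Theorem~\ref{thm:one} follows by averaging over $p$. For Theorem~\ref{thm:two} we add one application of Tychonoff's theorem, which replaces the compactness proof for task systems.

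\subsection{Relation to multiplicative weights}

Our weights are multiplicative weights in the sense of Littlestone and Warmuth~\cite{LW}, with the linear update of the Prod algorithm~\cite{CMS}. Extracting a mixed strategy from imaginary repeated play with such weights is how Freund and Schapire~\cite{FS} prove the minimax theorem. Advice strings are treated as experts by B\"ockenhauer, Geulen, Komm and Unger~\cite{BGKU} and in~\cite[Section~7]{Mik}.

The latter construction builds on~\cite{BB}. It switches between experts while serving the real input, so it needs a bound on the cost of a switch and is confined to task systems. Our weights change only along an imaginary history, before the real input begins. We never switch, and the argument therefore covers all $\Sigma$-repeatable problems.

\subsection{Other related work}

\paragraph{Ideas taken from the original proof.}
Besides the definitions, we take from~\cite{Mik} the idea of hard-wiring an advice string and a history into an algorithm. Guessing the advice plays the role of his union bound, and our potential is a relative of the exponential moment behind the Azuma--Hoeffding inequality. The difference is that we choose the history by minimization, so there is no random process of rounds to analyze.

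\paragraph{Limits of algorithms.}
We claim no novelty for the technique of Lemma~\ref{lem:limit}. Its variables are those of the sequence form of a game~\cite{vS}, which M\"omke~\cite{Mom} uses for inputs of bounded length. A recent preprint on the $k$-server problem~\cite{OAI} obtains one algorithm for all inputs by product compactness, and also removes an additive constant by repetition. Kesselheim et al.~\cite{KMPS} use minimax in online problems with compact answer sets.

\subsection{Scope}

The direct product theorems of~\cite{Mik} have other uses, such as exact trade-offs for string guessing and a superlinear bound for graph coloring, which we do not revisit. Also, our limit argument proves only that an algorithm exists. It does not give the explicit algorithm that the Reset Lemma yields for task systems.

\section{Preliminaries}

The definitions in this section are those of~\cite{Mik}.

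\subsection{Online algorithms with advice}\label{sec:model}

An input $\sigma=(s,x_1,\dots,x_n)$ consists of an initial state and $|\sigma|=n$ requests. An algorithm first sees $s$. It then answers each request in turn, choosing from a nonempty set of valid answers determined by what has happened so far. Every valid output $\gamma$ has a real cost $\cost(\sigma,\gamma)\ge0$, and $\OPT(\sigma)$ is the optimal cost. A deterministic algorithm $\D$ is any rule for answering, with no computational restriction, and $\D(\sigma)$ is its cost.

\begin{definition}
A deterministic algorithm \emph{with advice} may also read a binary tape written by an oracle that knows $\sigma$. It has \emph{advice complexity} $b(n)$ if it reads at most $b(n)$ bits whenever $|\sigma|\le n$. A randomized algorithm $\R$ with advice complexity $b(n)$ is a distribution over such algorithms, each with its own oracle. For $c\ge0$, it is \emph{$c$-competitive}, or \emph{achieves the ratio} $c$, if some constant $\alpha$ satisfies $\E[\R(\sigma)]\le c\,\OPT(\sigma)+\alpha$ for all $\sigma$.
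\end{definition}

Fixing the tape of a deterministic algorithm gives an algorithm without advice. If the fixed tape ever fails to produce a valid answer, we let the algorithm give arbitrary valid answers from then on.

\subsection{Repeatable problems}

Let $\PP$ be an online problem. A \emph{history} $h=(\sigma_1;\dots;\sigma_r)$ is a sequence of $\PP$-inputs, called \emph{rounds}, with a common initial state. We write $h_{<i}=(\sigma_1;\dots;\sigma_{i-1})$. The inputs of the \emph{repeated problem} $\PP^*$ are the nonempty histories. The start of each round is announced, the round is served from the initial state, and the costs of the rounds are added. The algorithm remembers the earlier rounds.

\begin{definition}\label{def:rep}
A minimization problem $\PP$ is \emph{$\Sigma$-repeatable with parameters} $k_1,k_2,k_3\ge0$ if each input has finitely many valid outputs and the following holds. There is a map $g$ from $\PP^*$-inputs to $\PP$-inputs, and for each deterministic $\PP$-algorithm $\A$ there is a deterministic $\PP^*$-algorithm $\A^*$ (both without advice), such that every $\PP^*$-input $h=(\sigma_1;\dots;\sigma_r)$ satisfies
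\begin{align}
|g(h)|&\le\textstyle\sum_i|\sigma_i|+k_1r,\tag{$\Sigma1$}\label{s1}\\
\A^*(h)&\le\A(g(h))+k_2r,\tag{$\Sigma2$}\label{s2}\\
\textstyle\sum_i\OPT(\sigma_i)&\ge\OPT(g(h))-k_3r.\tag{$\Sigma3$}\label{s3}
\end{align}
\end{definition}

For a possibly empty history $h$, let $\A_h$ be the deterministic $\PP$-algorithm which serves its input as $\A^*$ would serve it in the round after $h$. On inputs whose initial state differs from that of $h$, it acts arbitrarily. Thus $\A^*(h)=\sum_i\A_{h_{<i}}(\sigma_i)$.

\section{Removing advice in \texorpdfstring{$\Sigma$}{Sigma}-repeatable problems}

Throughout this section, $\PP$ is $\Sigma$-repeatable with parameters $(k_1,k_2,k_3)$.

\subsection{The potential argument}

\begin{lemma}\label{lem:main}
Suppose that $\PP$ has a randomized $c$-competitive algorithm $\R$ with advice complexity $b(n)=o(n)$. Let $F$ be a finite set of inputs and let $\delta>0$. Then some distribution $\R'$ over finitely many deterministic algorithms without advice satisfies
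\[
\E[\R'(\sigma)]\le c\,\OPT(\sigma)+k_2+ck_3+\delta\qquad\text{for all }\sigma\in F.
\]
\end{lemma}

\begin{proof}
An algorithm sees the initial state before it answers, so each initial state can be treated separately. We may thus assume that all inputs in $F$ have the same one. Call
\[
u(\D,\sigma)=c\,\OPT(\sigma)+k_2+ck_3-\D(\sigma)
\]
the \emph{slack} of $\D$ on $\sigma$. We want expected slack at least $-\delta$ on each $\sigma\in F$. By \eqref{s2} and \eqref{s3}, every deterministic $\A$ without advice and every $h=(\sigma_1;\dots;\sigma_r)$ satisfy
\begin{equation}\label{eq:slack}
\sum_{i=1}^r u(\A_{h_{<i}},\sigma_i)\ge c\,\OPT(g(h))-\A(g(h)).
\end{equation}

\emph{The constants.} The slack takes only finitely many values $u$ on $F$. Choose $\lambda>0$ so small that all of them satisfy
\begin{equation}\label{eq:lambda}
1+\lambda(u+\delta)\ge e^{\lambda(u+\delta/2)}.
\end{equation}
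This is possible because at $\lambda=0$ the two sides agree and the left side has the larger derivative. Let $\alpha$ be the additive constant of $\R$, and fix an integer $L\ge k_1+\max_{\sigma\in F}|\sigma|$. Since $b(n)=o(n)$, we can choose $r\ge1$ so that $B=b(Lr)$ satisfies $2^{-B}e^{\lambda(\delta r/2-\alpha)}>1$.

\emph{Guessing the advice.} Draw a deterministic algorithm $\ALG$ from $\R$, and fix its tape to $B$ uniformly random bits followed by zeros. Call the resulting algorithm without advice $\A$. We may assume that $\A$ takes only finitely many values.\footnote{We use the guarantee of $\R$ only on the finite set $g(F^r)$, where there are finitely many possible vectors of costs. Keep one deterministic algorithm of $\R$ for each vector that occurs, and give it the probability of that vector. This changes no expected cost on $g(F^r)$.} If $h\in F^r$, then $|g(h)|\le Lr$ by \eqref{s1}, so $\ALG$ reads at most $B$ bits on $g(h)$. Hence, conditioned on $\ALG$, we have $\A(g(h))=\ALG(g(h))$ with probability at least $2^{-B}$.

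\emph{The potential.} For a history $h=(\sigma_1;\dots;\sigma_j)\in F^j$ with $0\le j\le r$, put
\[
W(h)=\prod_{i=1}^j\Big(1+\lambda\big(u(\A_{h_{<i}},\sigma_i)+\delta\big)\Big),
\qquad \Phi(h)=\E[W(h)],
\]
where the expectation is over $\A$. By \eqref{eq:lambda}, $W(h)>0$. The empty history has potential $1$, while every history with $r$ rounds has
\begin{align*}
\Phi(h)&\ge e^{\lambda\delta r/2}\,\E\Big[e^{\lambda(c\,\OPT(g(h))-\A(g(h)))}\Big]
&&\text{by \eqref{eq:lambda} and \eqref{eq:slack}}\\
&\ge 2^{-B}e^{\lambda\delta r/2}\,\E\Big[e^{\lambda(c\,\OPT(g(h))-\ALG(g(h)))}\Big]
&&\text{keeping only the correct guess}\\
&\ge 2^{-B}e^{\lambda(\delta r/2-\alpha)}>1
&&\text{by convexity and the guarantee of $\R$.}
\end{align*}
Let $h$ minimize $\Phi$ over these finitely many histories. Then $h$ has fewer than $r$ rounds, so any $\sigma\in F$ can be appended to it, and
\[
0\le\Phi(h;\sigma)-\Phi(h)=\lambda\,\E\Big[W(h)\big(u(\A_h,\sigma)+\delta\big)\Big].
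\]
Let $\R'$ draw $\A$ with its probability multiplied by $W(h)/\Phi(h)$, and then run $\A_h$. Dividing the last display by $\lambda\Phi(h)$ shows that $\R'$ has expected slack at least $-\delta$ on every $\sigma\in F$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}

\thmone*

\begin{proof}
Suppose that such an algorithm is $c'$-competitive with $c'<c$, and put $K=k_2+c'k_3$. Take the distribution $p$ for $\varepsilon=c-c'$ and $\alpha=K+2$. Apply Lemma~\ref{lem:main} with ratio $c'$, with $F$ the support of $p$, and with $\delta=1$. On an input drawn from $p$, the resulting algorithm has expected cost at most $c'\E_{\sigma\sim p}[\OPT(\sigma)]+K+1$. But it is a mixture of deterministic algorithms without advice, each of expected cost at least $c'\E_{\sigma\sim p}[\OPT(\sigma)]+K+2$. This is a contradiction.
\end{proof}

\section{The equivalence without the compactness assumption}

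\subsection{From finite sets of inputs to all inputs}

The additive constant in Lemma~\ref{lem:main} does not depend on $F$. This allows us to pass to a limit.

\begin{lemma}\label{lem:limit}
Consider a minimization problem in which each input has finitely many valid outputs, and a real function $t$ on its inputs. Suppose that for every finite set $F$ of inputs and every $\delta>0$, some randomized algorithm without advice has expected cost at most $t(\sigma)+\delta$ on each $\sigma\in F$. Then some randomized algorithm without advice has expected cost at most $t(\sigma)$ on every input $\sigma$.
\end{lemma}

\begin{proof}
Let $Q$ be the set of pairs $(\pi,\gamma)$ in which $\pi$ is a prefix of an input and $\gamma$ is a valid sequence of answers to $\pi$. Each $\pi$ occurs in finitely many pairs, since $\gamma$ extends to a valid output for that input. A randomized algorithm defines a point $q\in[0,1]^Q$, where $q(\pi,\gamma)$ is the probability of answering $\pi$ with $\gamma$. For all initial states $s$, all $(\pi,\gamma)\in Q$, and all requests $x$ such that $\pi x$ is a prefix of an input,
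\begin{equation}\label{eq:plan}
q(s,\emptyset)=1,\qquad q(\pi,\gamma)=\sum_{y\text{ valid}}q(\pi x,\gamma y).
\end{equation}
The expected cost on $\sigma$ is $\sum_\gamma q(\sigma,\gamma)\cost(\sigma,\gamma)$.

Conversely, every solution $q\in[0,1]^Q$ of \eqref{eq:plan} comes from an algorithm. After $(\pi,\gamma)$, answer $x$ by $y$ with probability $q(\pi x,\gamma y)/q(\pi,\gamma)$, or arbitrarily if the denominator is zero. Making all these choices independently in advance gives a distribution over deterministic algorithms.

Let $C(F,\delta)$ be the set of solutions whose expected cost is at most $t+\delta$ on $F$. It is nonempty by assumption, and closed in $[0,1]^Q$ because all the sums above are finite. Any finite intersection of sets $C(F_i,\delta_i)$ contains $C(\bigcup_iF_i,\min_i\delta_i)$ and is therefore nonempty. The cube $[0,1]^Q$ is compact by Tychonoff's theorem, so some point lies in every $C(F,\delta)$. This point gives the required algorithm.
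\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

\thmtwo*

\begin{proof}
Clearly 3 implies 1. That 1 implies 2 is the derandomization of~\cite{BKKK}, whose proof is recalled in Appendix~\ref{app:derand}. Assume 2, and put $t(\sigma)=c\,\OPT(\sigma)+k_2+ck_3$. Given a finite set $F$ and $\delta>0$, choose $\varepsilon>0$ with $\varepsilon(\OPT(\sigma)+k_3)\le\delta/2$ for all $\sigma\in F$. Lemma~\ref{lem:main}, applied with $c+\varepsilon$ and $\delta/2$, gives an algorithm without advice of expected cost at most $t+\delta$ on $F$. Now Lemma~\ref{lem:limit} gives 3.
\end{proof}

The implication from 2 to 3 does not use the bound on the number of inputs, and it allows the algorithms with advice to be randomized.

\section{Application to task systems}

A \emph{finite generalized task system} consists of a finite set $S$ of states, an arbitrary function $d\colon S\times S\to[0,\infty)$, and a finite set $T$ of tasks $\tau\colon S\to[0,\infty]$, each finite somewhere. An algorithm in state $s$ serves the request $\tau$ by choosing a new state $s'$ with $\tau(s')<\infty$ and paying $d(s,s')+\tau(s')$. Over a finite universe, paging, the $k$-server problem, list update and dynamic binary search trees all have this form~\cite[Section~6 and Appendix~D]{Mik}.

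\begin{corollary}
The three statements of Theorem~\ref{thm:two} are equivalent for every finite generalized task system, with $k_2=k_3=\max d$.
\end{corollary}

\begin{proof}
As in~\cite{Mik}, let $g(h)$ be the concatenation of the rounds of $h$, and let $\A^*$ choose the same states as $\A$. The same sequences of states are valid for $h$ and for $g(h)$. The two costs of such a sequence differ only in the first move of each round, and there by at most $\max d$. So the problem is $\Sigma$-repeatable with parameters $(0,\max d,\max d)$. It has $|S|\,|T|^n$ inputs of length~$n$.
\end{proof}

The compactness proof in~\cite{Mik} requires $d$ to obey the triangle inequality and to be positive on pairs of distinct states. Neither condition is needed here.

\appendix

\section{From randomization to advice}\label{app:derand}

\begin{lemma}[B\"ockenhauer et al.~\cite{BKKK}]\label{lem:derand}
Suppose that a minimization problem with at most $2^{n^{O(1)}}$ inputs of length $n$ has a randomized $c$-competitive algorithm $\R$ without advice. Then for every $\eta>0$ it has a deterministic $(1+\eta)c$-competitive algorithm with advice complexity $O(\log n)$.
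\end{lemma}

\begin{proof}
Call $\D$ \emph{bad} for $\sigma$ if $\D(\sigma)>(1+\eta)\E[\R(\sigma)]$. By Markov's inequality, an algorithm drawn from $\R$ is bad for $\sigma$ with probability at most $1/(1+\eta)$. Draw $m$ algorithms independently. The probability that all of them are bad for some common input of length $n$ is at most $2^{n^{O(1)}}(1+\eta)^{-m}$, which is below $1$ for a suitable $m=n^{O(1)}$. For each $n$, fix a list of $m$ algorithms for which this does not happen. The oracle writes $n$ in a self-delimiting code, followed by the index of a listed algorithm that is not bad for the input.
\end{proof}

\section{Maximization problems}\label{app:max}

For a maximization problem, $\D(\sigma)$ is a nonnegative profit, and $\R$ is $c$-competitive if $\OPT(\sigma)\le c\E[\R(\sigma)]+\alpha$ for all $\sigma$. In Definition~\ref{def:rep}, conditions \eqref{s2} and \eqref{s3} become
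\[
\A^*(h)\ge\A(g(h))-k_2r,\qquad \textstyle\sum_i\OPT(\sigma_i)\le\OPT(g(h))+k_3r.
\]
Define the slack by $u(\D,\sigma)=c\,\D(\sigma)+ck_2+k_3-\OPT(\sigma)$. Then \eqref{eq:slack} holds with right side $c\,\A(g(h))-\OPT(g(h))$. With this expression in the exponents, the proof of Lemma~\ref{lem:main} is unchanged, and it gives
\[
\OPT(\sigma)\le c\E[\R'(\sigma)]+ck_2+k_3+\delta\qquad\text{for all }\sigma\in F.
\]
Averaging over $p$ proves Theorem~\ref{thm:one}, whose hypothesis now reads $\E_p[\OPT(\sigma)]\ge(c-\varepsilon)\E_p[\D(\sigma)]+\alpha$.

In Theorem~\ref{thm:two}, statement 3 becomes $\OPT(\sigma)\le c\E[\R(\sigma)]+ck_2+k_3$. To deduce it from 2, use the ratio $c+\varepsilon$ and the error $\delta/2$, where $\varepsilon(\OPT(\sigma)+k_2)\le\delta/2$ on $F$. Since no profit exceeds $\OPT(\sigma)$, this yields the last display. That display is a closed condition on $q$, so the proof of Lemma~\ref{lem:limit} applies.

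It remains to adapt Lemma~\ref{lem:derand}. Let $\R$ be $c$-competitive with $c>0$ and additive constant $\alpha\ge0$, and let $0<\eta<1$. Inputs with $\OPT(\sigma)\le2\alpha$ are covered by the additive constant $2\alpha$. On any other input, all profits lie between $0$ and $\OPT(\sigma)<2c\E[\R(\sigma)]$. Hence an algorithm drawn from $\R$ earns at least $(1-\eta)\E[\R(\sigma)]$ with probability at least $\eta/(2c)$. The same sampling argument now achieves the ratio $c/(1-\eta)$ with $O(\log n)$ bits of advice.

\end{document}
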